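\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\ball[1]{\mathcal{B}(#1)}
\newcommand\LOG{\mathrm{LOGSPACE}}
\newcommand\NL{\mathrm{NLOGSPACE}}
\newcommand\PRED{\mathrm{PRED}}
\newcommand\CC{\mathit{CC}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\Col{\mathrm{Col}}
\newcommand\sgn{\mathrm{sign}}

\title{Sharp Bounds for Freezing, Bounded-Change\\ and Convergent Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton is convergent if all its orbits have a limit, bounded-change if the number of state changes of a cell is uniformly bounded, and freezing if states can only decrease for some order. Ollinger and Theyssier compared the computational power of these classes on several benchmarks. We replace four of their bounds by sharp ones. They built a convergent automaton with an uncomputable limit. We show that, in every dimension $d$, the limits of computable configurations under convergent automata are exactly the $\Delta^0_2$ configurations, and that each of them is reached, cell for cell, from a single non-quiescent cell. Prediction for one-dimensional bounded-change automata, known to be in NLOGSPACE, is in fact in LOGSPACE, and it is LOGSPACE-complete for some freezing automaton. The communication complexity of convergent automata, for which the known lower bound in dimension~1 was $\Omega(\sqrt n)$, can exceed precisely those functions that are effectively $o(n^d)$. Finally, convergence is a $\Pi^1_1$-complete property, and being bounded-change is $\Sigma^0_2$-complete.
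\end{abstract}

\section{Introduction and Formal Setting}

In many cellular automata (CA) used to model growth, percolation or self-assembly, every cell eventually keeps its state forever. Following earlier work on automata with few state changes \cite{Vollmar,GOT}, Ollinger and Theyssier \cite{OT} arranged such systems in three nested classes: freezing, bounded-change and convergent CA. They asked how much computation survives in each class, and measured it through limit configurations, short-term prediction, communication complexity and the membership problem. The tutorial \cite{Cold} gives an overview of the area.

Their results separate the classes, but leave the exact power of each class open on these four benchmarks. The present paper determines it in the following cases.
\begin{itemize}
\item \emph{Limits.} Theorem~9 of \cite{OT} gives a 1D convergent CA and a computable configuration whose limit is uncomputable. Any such limit is $\Delta^0_2$. We prove that this is the only restriction: in any dimension, every $\Delta^0_2$ configuration is the limit of a one-cell seed under a convergent CA, with no encoding or projection (Theorem~\ref{thm:limits}). By contrast, bounded-change CA miss some recursively enumerable set in every dimension (Proposition~\ref{prop:miss}).
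\item \emph{Prediction.} For 1D bounded-change CA, prediction is in $\NL$, and in $\LOG$ for one-way neighborhoods \cite[Proposition~6]{OT}. We prove that it is always in $\LOG$, and that this is optimal already for freezing CA (Theorem~\ref{thm:pred}).
\item \emph{Communication.} Proposition~8 of \cite{OT} gives a 1D convergent CA of communication complexity $\Omega(\sqrt n)$, through a simulation with quadratic slowdown. We show that convergent CA simulate any CA with an overhead that grows as slowly as any prescribed computable function (Theorem~\ref{thm:simul}). This yields the lower bound $n^d/g(n)$ for every computable non-decreasing unbounded $g$, and we prove that nothing better holds (Theorem~\ref{thm:cc}).
\item \emph{Membership.} Being convergent and being bounded-change are undecidable \cite[Theorem~1]{OT}. They are respectively $\Pi^1_1$-complete and $\Sigma^0_2$-complete (Theorem~\ref{thm:member}).
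\end{itemize}

We know of no intermediate improvement of these bounds. In particular, $\NL$ is still the bound quoted in \cite{Fungal}. The $\NL$-completeness result of \cite{Pathwidth} concerns a different problem, namely checking specifications in non-deterministic freezing networks.

Several ingredients come from earlier work. Storing a counter in the delay of a signal is the idea of \cite{GOT,CGR,OT}. The use of arrows and of a spreading state to keep a head unique, and of a shrinking resource to stop a bouncing head, is taken from \cite{OT}. Theorem~\ref{thm:simul} rests on Kari's theorem \cite{Kari}. Its sparse blocks are in the spirit of T\"orm\"a's uniquely ergodic CA \cite{Torma}, although we need no self-simulation. The prediction algorithm was suggested by Meyer auf der Heide's removal of non-determinism from pebble games at quadratic cost \cite{MadH}.

\paragraph{Organization of the paper.}
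Section~\ref{sec:defs} recalls the three classes, introduces the family of examples used in most of our lower bounds, and settles membership. Section~\ref{sec:dyn} studies how active a cell of a convergent CA can be. Section~\ref{sec:pred} deals with prediction and communication, and Section~\ref{sec:limits} with limits. Section~\ref{sec:recap} sums up.

\paragraph{Formal setting.}
Let $\ball n=\{z\in\Z^d:\|z\|\le n\}$, where $\|\cdot\|$ is the maximum norm. A CA of dimension $d$, radius $r\geq1$ and finite state set $Q$ is a map $F$ on $Q^{\Z^d}$ such that $F(c)_z$ is given by a fixed local rule applied to the states of $c$ on $z+\ball r$. A state is \emph{quiescent} if the corresponding uniform configuration is fixed. It is \emph{spreading} if every cell that sees it adopts it. A \emph{row} is a set $\Z\times\{y\}$ with $y\in\Z^{d-1}$.

We use three classical facts of recursion theory \cite{Rogers,Soare}.
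\begin{itemize}
\item A configuration is $\Delta^0_2$ if and only if it is the pointwise limit of a uniformly computable sequence.
\item Finiteness of a recursively enumerable (r.e.) set is $\Sigma^0_2$-complete.
\item Every $\Pi^1_1$ set reduces to the absence of infinite branches in computable subtrees of $\N^{<\omega}$.
\end{itemize}
A \emph{gauge} is a computable, non-decreasing and unbounded map $g:\N\to\N\setminus\{0\}$.

\section{Main Definitions, with a Generic Example}
\label{sec:defs}

\begin{definition}[\cite{OT}]
A CA $F$ is \emph{freezing} if there is a partial order on states such that $F(c)_z\le c_z$ for all $c$ and $z$. It is \emph{$k$-change} if no cell changes its state more than $k$ times in any orbit, and \emph{bounded-change} if this holds for some $k$. It is \emph{convergent} if every cell changes finitely many times in every orbit. In that case we write $F^\omega(c)=\lim_tF^t(c)$.
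\end{definition}

Each property implies the next. A CA is freezing exactly when the relation ``a cell can change from $q$ to $q'$ in one step'' is acyclic.

These properties constrain all configurations, including those in which a computation starts from meaningless data. The following machines are designed so that such data do little harm.

\begin{definition}
A \emph{sweeping machine} has one head on a bi-infinite tape, $k$ counters, and a finite set $S$ of control states, each directed to the left or to the right. Its partial transition map reads the control state, the scanned symbol, and which counters are zero. It returns a new symbol, a new control state and increments $\delta_1,\dots,\delta_k\in\{-1,0,1\}$, and it never decrements a zero counter. The head then moves one cell in the direction of the new state.

A transition that changes the direction is a \emph{turn}, and it resets all counters to zero. Turns cut a run into \emph{sweeps}. The machine halts when no transition applies.
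\end{definition}

Within a sweep, the machine can evaluate any computable function on its counters \cite{Minsky}, while the head advances by one cell per instruction.

\begin{example}\label{ex:sweep}
To a sweeping machine $M$ we associate a 1D CA $F_M$ of radius~1. It has a spreading state $\bot$. Every other state consists of
\begin{itemize}
\item a tape symbol;
\item either an arrow, $\rightarrow$ or $\leftarrow$, or a \emph{head} from $S\times\{\mathsf{read},\mathsf{move},\mathsf{stop}\}$;
\item for each $i\le k$, between $0$ and $3$ \emph{grains} of color $i$.
\end{itemize}
The allowed pairs of adjacent cells are $(\rightarrow,\rightarrow)$, $(\rightarrow,\text{head})$, $(\text{head},\leftarrow)$ and $(\leftarrow,\leftarrow)$. The cells of any other pair become $\bot$. A cell has the direction of its arrow or control state, and its \emph{predecessor} is its neighbor on the opposite side. Away from errors, the following rules apply.
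\begin{enumerate}
\item A head $(s,\mathsf{read})$ looks up the transition of $M$, declaring counter $i$ zero if and only if its predecessor has no grain of color $i$. If there is no transition, it becomes $(s,\mathsf{stop})$ for good. Otherwise it writes the new symbol, becomes $(s',\mathsf{move})$ for the new control state $s'$, and replaces the grains of its cell. After a turn the cell has no grain. In other cases it gets $1+\delta_i$ grains of color $i$ if counter $i$ was declared zero, and $2+\delta_i$ if not.
\item A head $(s,\mathsf{move})$ passes to the next cell in the direction of $s$ as $(s,\mathsf{read})$, and leaves behind an arrow pointing to it.
\item Unless rule 1 replaces its grains, a cell loses one grain of color $i$ if it has some and its predecessor has none.
\end{enumerate}
\end{example}

A configuration is \emph{legal} if it contains neither $\bot$ nor a forbidden pair. It then has at most one head, and its image is legal. A \emph{visit} of a cell is a maximal time interval during which it holds the head. A cell is visited at most once per sweep.

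\begin{lemma}\label{lem:sweep}
Let $M$ be a sweeping machine.
\begin{enumerate}
\item[(i)] In a legal orbit of $F_M$ with a head, the head and the tape follow the transitions of $M$, one every two steps, and all zero tests after the first turn are correct. If initially there is no grain and the head is in phase $\mathsf{read}$, they are correct from the start, with all counters initially zero.
\item[(ii)] $F_M$ is convergent if and only if, in each legal orbit, each cell is visited finitely often. It is bounded-change if and only if the number of these visits is uniformly bounded.
\item[(iii)] If all control states are directed to the right, then $F_M$ is freezing.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, consider a sweep to the right. Let $p_0$ be the cell of the turn that starts it or, for a grain-free start, the cell left of the head. This cell has no grain during the sweep. We claim that the following holds whenever the head is in phase $\mathsf{read}$ on a cell $p$. Among the cells strictly between $p_0$ and $p$, those with grains of color $i$ form an interval, which is empty or ends at $p-1$, and they hold $v$ such grains in total, where $v$ is the value of counter $i$.

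This is true for $p=p_0+1$, and it makes the zero test at $p$ correct. A non-empty interval loses exactly one grain per step, from its first cell, and rule~1 puts at least one grain on $p$. So after the $\mathsf{read}$ step the interval ends at $p$ and holds $v+\delta_i+1\ge1$ grains. After the $\mathsf{move}$ step it holds $v+\delta_i$ grains, which proves the claim for $p+1$.

(ii) In a legal orbit, the symbol and the arrow or head of a cell change at most three times per visit, and never otherwise. Its grains are replaced at most once per visit, and otherwise they only decrease. Thus a cell visited $v$ times changes between $v-1$ and $3v+3k(v+1)$ times.

In an illegal orbit every cell ends in $\bot$. If cell $z$ is not $\bot$ at time $t$, the initial word on $[z-t,z+t]$ contains neither $\bot$ nor a forbidden pair, so it extends to a legal configuration. Hence the history of $z$ is a prefix of a legal history, followed by one last change.

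(iii) Apart from the change to $\bot$, a cell can only advance along the list $\leftarrow$, $\mathsf{read}$, $\mathsf{move}$ or $\mathsf{stop}$, $\rightarrow$. While it does not advance, it can only lose grains. So the change relation is acyclic.
\end{proof}

\begin{theorem}\label{thm:member}
In every dimension, the set of convergent CA is $\Pi^1_1$-complete. The set of bounded-change CA is $\Sigma^0_2$-complete, and it remains hard on inputs that are guaranteed to be convergent.
\end{theorem}

\begin{proof}
Convergence reads $\forall c\,\exists t\,\forall t'\ge t:F^{t'}(c)_0=F^t(c)_0$, and being $k$-change is a $\Pi^0_1$ property. This gives the upper bounds. For hardness it is enough to treat $d=1$, since a 1D CA can be run on all rows independently.

We use two machines with a tape symbol $\$$ that is never written or erased. A left sweep changes nothing and turns on the first $\$$, always into the same control state. A right sweep halts if it scans $\$$. Therefore, in a legal orbit, all left-to-right turns occur on one cell, the \emph{base}. By Lemma~\ref{lem:sweep}(i), every sweep leaving the base is a correct run from the same control state with zero counters.

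\emph{Convergence.} Let $\mathcal T$ be a computable tree. Each tape symbol other than $\$$ consists of a read-only bit and a flag. A right sweep runs a counter program that may request bits, a request being answered by the bit currently under the head. For $m=1,2,\dots$ the program does the following.
\begin{itemize}
\item It requests bits until it gets a $1$, and lets $a_m$ be the number of $0$s obtained.
\item It halts unless $(a_1,\dots,a_m)\in\mathcal T$.
\item It has now reached the $m$-th \emph{checkpoint}. If the scanned flag is up, it goes on. Otherwise it raises the flag and turns.
\end{itemize}
All sweeps leaving the base perform the same computation for as long as they last, and each one that turns does so at a new checkpoint. So infinitely many turns yield an infinite branch of $\mathcal T$.

Conversely, suppose $\mathcal T$ has an infinite branch. Different requests are answered by different cells, so the bits can be chosen to spell this branch. With a single $\$$ and all flags down, the base is then visited infinitely often. By Lemma~\ref{lem:sweep}(ii), $F_M$ is convergent if and only if $\mathcal T$ has no infinite branch.

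\emph{Bounded change.} Let $W$ be an r.e.\ set. A right sweep checks that the tape begins with $2^a1^m0$ for some $a\ge0$ and $m\ge1$, and halts at the first symbol that does not fit. Meanwhile it counts $m$ and replaces the first $1$ by $2$. It then enumerates $W$, and turns once $m$ distinct elements have appeared.

Successive sweeps from the base find the values $m,m-1,\dots$, so every legal orbit has finitely many turns and $F_M$ is convergent. If $W$ is finite, at most $|W|$ of these sweeps end with a turn, so $F_M$ is bounded-change. If $W$ is infinite, the tape $\$1^m000\cdots$ produces at least $m$ visits of the base, for any $m$.
\end{proof}

\section{Dynamical Properties}
\label{sec:dyn}

Let $\nu_F(n)$ be the largest number of changes of a cell during the first $n$ steps of an orbit of $F$. Convergence forces changes to be rare, in a uniform and effective way. The compactness argument is standard; compare the uniform convergence of frequencies in \cite{Torma}.

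\begin{proposition}\label{prop:rare}
If $F$ is convergent, there is a gauge $g$ such that $\nu_F(n)+1\le n/g(n)$ for all large $n$.
\end{proposition}

\begin{proof}
Fix $m\ge1$. Let $X_L$ be the set of configurations in which, for every $j\le L$, cell $0$ changes at least $j/(2m)$ times during the first $j$ steps. These sets are compact and decreasing, and their intersection is empty because $F$ is convergent. So $X_L$ is empty for some $L=L(m)$, which can be found by exhaustive search.

Every orbit therefore splits into consecutive pieces of length at most $L(m)$, in each of which cell $0$ changes with frequency less than $1/(2m)$. Hence $\nu_F(n)\le n/(2m)+L(m)$. Let $g(n)$ be the largest $m\le n$ with $2m(L(m)+1)\le n$, or $1$ if there is none.
\end{proof}

The rest of this section shows that convergence imposes no stronger slowdown.

\begin{theorem}\label{thm:simul}
Let $G$ be a CA of dimension $d$ and radius $1$, and let $g$ be a gauge. There are a convergent CA $F$ of dimension $d$ and a map $\pi$ from states of $F$ to states of $G$ with the following property. For all large $n$, there are integers $1\le\lambda\le R\le g(n)$ and an encoding $c\mapsto\hat c$ such that
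\[
\pi\bigl(F^t(\hat c)_{(\lambda z_1,z_2,\dots,z_d)}\bigr)=G^{\lfloor t/R\rfloor}(c)_z
\qquad\text{for all $c$, all $z$ and all $t\le nR$.}
\]
The state of $\hat c$ at $(\lambda z_1,z_2,\dots,z_d)$ depends only on $z$ and $c_z$, and its other states do not depend on $c$.
\end{theorem}

We cut space into blocks, each holding one cell of $G$ and operated by one head. A head can only keep working if the block on its left keeps sending it letters. These letters force the blocks to simulate a nilpotent CA, so the supply must run out. With long blocks it runs out very late.

\paragraph{Long-lived nilpotent rules.}
A \emph{partial rule} is a partial map $\rho:P\times P\to P$ on a non-empty finite set $P$. A \emph{diagram of height $T$} is a map $x:\Z\times\{0,\dots,T\}\to P$ such that $x_{i,j+1}=\rho(x_{i-1,j},x_{i,j})$ for all $i$ and all $j<T$. Let $\hgt(\rho)$ be the supremum of the heights of diagrams. The predicate $\hgt(\rho)\ge T$ is decidable, since it asks whether a one-dimensional subshift of finite type is non-empty.

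\begin{theorem}[Kari \cite{Kari}]\label{thm:kari}
From a Turing machine one can compute a partial rule whose height is finite if and only if the machine halts on the empty input.
\end{theorem}

This is the usual statement about nilpotency of CA with two neighbors and a spreading state, where the spreading state stands for ``undefined''.

For $e,s\in\N$, let $\rho_{e,s}$ be the rule obtained from the machine ``run program $e$ on input $(e,s)$''. We build a CA for each $e$, and choose $e$ at the end.

Encode the states $q$ of $\rho_{e,s}$, computably and injectively, by words $w_s(q)\in1^s0\{0,1\}^*\#$ of a common length $L_s$. A \emph{memory} is a triple $(s,q,u)$ with $u\in\{0,1\}^*$ and $|u|<L_s$. Its \emph{output} is the letter of rank $|u|+1$ in $w_s(q)$. On reading a letter $a\in\{0,1,\#\}$, this memory becomes
\[
\begin{cases}
(s,q,ua)&\text{if $a\ne\#$ and $|ua|<L_s$,}\\
(s,\rho_{e,s}(q',q),\text{empty word})&\text{if $ua=w_s(q')$ and $\rho_{e,s}(q',q)$ is defined,}
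\end{cases}
\]
and it \emph{fails} in all other cases. Let $N_e$ be a Turing machine, computable from $e$, that always halts and performs this update. Given a memory and a letter, it returns the new memory and its output, or reports failure. It also reports failure on inputs that do not encode a memory.

\paragraph{The clock.}
We define a 1D CA $K_e$. Some cells are permanent \emph{walls}. Each wall has a \emph{mailbox}, which is empty or holds one letter. A \emph{block} is a maximal interval without walls. Inside blocks we use arrows, forbidden pairs and a spreading state $\bot$ as in Example~\ref{ex:sweep}, and pairs containing a wall are always allowed. So in an orbit without $\bot$, each block has at most one head.

The cells of a block carry a memory track, a work track and a fuel track, which only the head modifies. The head moves one cell per step and turns only at walls. A \emph{trip} takes it from the left end of the block to the right end and back. It repeats the following \emph{round}.
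\begin{enumerate}
\item At the left end, wait, with no change of state, until the mailbox of the left wall is non-empty. Remove its letter.
\item In one trip, fill the fuel track, and overwrite the work track with the initial configuration of $N_e$ on this letter and on the content of the memory track.
\item Repeat trips until one of them finds no fuel. Each trip removes one unit of fuel and performs one step of $N_e$, unless $N_e$ has halted.
\item In a last trip, put the output of $N_e$ in the mailbox of the right wall, and copy the new memory to the memory track. However, stop forever if $N_e$ has failed, has not finished or has lacked space, or if that mailbox is occupied.
\end{enumerate}
In a block of length $\ell$, a complete round without waiting has a duration that depends only on $e$ and $\ell$. This duration is computable and larger than $\ell$.

\begin{lemma}\label{lem:clock}
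If $\hgt(\rho_{e,s})$ is finite for every $s$, then $K_e$ is convergent.
\end{lemma}

\begin{proof}
Consider an orbit without $\bot$, and call a block \emph{active} if its head completes infinitely many rounds. In a finite block, step 3 cannot last forever, whatever the initial content. In an infinite block, the head turns at most once. So the head of a non-active block, if there is one, eventually stops, waits forever or escapes to infinity. Consequently the cells of such a block change finitely often, and its head uses mailboxes finitely often. It remains to show that no block is active.

An active block takes infinitely many letters from its left wall, so the block on its left is active too. We would thus get consecutive active blocks numbered by all $i\le0$. From its second round on, block $i$ updates its memory correctly and never fails. So its parameter $s_i$ is constant. After a finite prefix, it reads a sequence $w_{s_i}(q'_1)w_{s_i}(q'_2)\cdots$ and writes a sequence $w_{s_i}(q_1)w_{s_i}(q_2)\cdots$, where $q_{j+1}=\rho_{e,s_i}(q'_j,q_j)$.

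Mailboxes neither lose nor duplicate letters. So the sequence written by block $i-1$ and the sequence read by block $i$ have a common tail. Cutting this tail after each $\#$ shows that $s_{i-1}=s_i$; call the common value $s$. Shifting the indices $j$ one block at a time, from right to left, we obtain states $x_{i,j}$ such that, for each $i\le0$ and all large enough $j$,
\[x_{i,j+1}=\rho_{e,s}(x_{i-1,j},x_{i,j}).\]
Thus arbitrarily large rectangles obey $\rho_{e,s}$. By compactness $\hgt(\rho_{e,s})=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simul}]
\emph{Synchronized configurations.} Compute a length $\ell(e,s)\ge s+2$ such that $N_e$ handles every letter and every memory of parameter $s$ within $\ell(e,s)$ steps and $\ell(e,s)$ cells. This is possible because there are finitely many such inputs. Let $R(e,s)$ be the duration of a round for this length, and let $\lambda=\ell(e,s)+1\le R(e,s)$.

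Given a diagram $x$ of height $T$ for $\rho_{e,s}$, put walls on $\lambda\Z$. Give block $i$ the memory $(s,x_{i,0},\text{empty word})$ and a head about to start a round. Put in each mailbox the output of the memory on its left. All heads then work in step: each empties its left mailbox at the start of a round and fills its right mailbox later in the round. For $j\le T$, block $i$ has memory $(s,x_{i,j},\text{empty word})$ after $jL_s$ rounds. So at least $T$ rounds are completed, without waiting or stopping.

\emph{Choice of $e$.} The function $n(e,s)=\min\{n:g(n)\ge R(e,s)\}$ is total and computable. Let $e$ be a program which, on input $(e',s)$, halts if and only if $\hgt(\rho_{e',s})\ge n(e',s+1)$. If $e$ did not halt on $(e,s)$, then $\hgt(\rho_{e,s})$ would be less than $n(e,s+1)$, and also infinite by Theorem~\ref{thm:kari}. So it halts, and
\[n(e,s+1)\le\hgt(\rho_{e,s})<\infty\qquad\text{for all }s.\]
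By Lemma~\ref{lem:clock}, $K_e$ is convergent.

Since $R(e,s)>s$, we have $n(e,s)\to\infty$. For $n\ge n(e,0)$, take the largest $s$ with $n(e,s)\le n$. Then $R=R(e,s)\le g(n)$ and $\hgt(\rho_{e,s})>n$. So some synchronized configuration performs $n$ rounds of duration $R$.

\emph{Adding $G$.} The CA $F$ runs $K_e$ on each row. It adds registers holding states of $G$, which $K_e$ ignores. Each wall has a main register, read by $\pi$, and two registers for copies of its left and right neighbors. Each head has one register for transport.

During the trip of step 2, the head copies the main register of each of its two walls into the appropriate register of the other. At the last step of the round, its left wall updates its main register by the local rule of $G$. For this it reads the three registers of the $3^{d-1}$ cells that have the same first coordinate and lie at distance at most $1$; the outcome is arbitrary if one of them is not a wall.

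A register is modified only when the $K_e$ component of its cell or of an adjacent cell changes. So $F$ is convergent. Finally, let $\hat c$ have the synchronized configuration on every row, with $c$ in the main registers. Each of the first $n$ rounds then applies $G$ once.
\end{proof}

\section{Computational Complexity of Prediction}
\label{sec:pred}

\subsection{Prediction in logarithmic space}

For $F$ of radius $r$, an instance of $\PRED_F$ consists of $t>0$, a pattern $u\in Q^{\ball{rt}}$ and a state $q$. The question is whether cell $0$ is in state $q$ after $t$ steps from $u$.

The algorithm of \cite{OT} guesses the histories of the cells. We compute them instead, using the fact that a cell which has made its last allowed change separates the line into two independent parts.

\begin{theorem}\label{thm:pred}
For every 1D bounded-change CA $F$, the problem $\PRED_F$ is in $\LOG$. There is a 1D freezing CA for which it is $\LOG$-complete under uniform $\mathrm{AC}^0$ many-one reductions.
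\end{theorem}

\begin{proof}
\emph{Upper bound.} After grouping cells by blocks, we may assume that $F$ has radius $1$. Let $f$ be its local rule, let $F$ be $k$-change, and fix an instance $(t,u,q)$. A \emph{column} is a sequence of states indexed by $\{0,\dots,t\}$ with at most $k$ changes. It can be stored in $O(k\log t)$ bits. A \emph{frame} $\Phi=(a,b,C_a,C_b)$ consists of integers $-t-1\le a<b\le t+1$ and two columns.

For $0\le j\le k$, define a diagram $D^\Phi_j$ on $[a,b]\times[0,t]$ as follows. Its columns $a$ and $b$ are $C_a$ and $C_b$. Each other cell $z$ starts in state $u_z$, follows $f$ as long as it has changed fewer than $j$ times, and keeps its state afterwards. Two facts follow by induction on time.
\begin{enumerate}
\item[(A)] If $a=-t-1$ and $b=t+1$, then $D^\Phi_k$ agrees with the orbit of $u$ at all $(z,\tau)$ with $|z|\le t-\tau$. Indeed, a cell that has changed $k$ times does not change again in that orbit either.
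\item[(B)] Let $\Phi'$ be obtained by replacing one side of $\Phi$ with a cell $y\in(a,b)$ and its column in $D^\Phi_j$. Then $D_j^{\Phi'}$ is a restriction of $D^\Phi_j$.
\end{enumerate}
By (A), it suffices to give a procedure $\Col_j(\Phi,z)$ returning column $z$ of $D_j^\Phi$. This is immediate if $j=0$ or $z\in\{a,b\}$. Otherwise the procedure repeats the following steps, in which $D$ stands for $D^\Phi_{j-1}$ for the current frame.
\begin{enumerate}
\item For each $y\in(a,b)$, call $\Col_{j-1}$ on $y-1$, $y$ and $y+1$, and look for a \emph{violation}, that is, a time $\tau<t$ such that
\[D(y,\tau+1)\ne f\bigl(D(y-1,\tau),D(y,\tau),D(y+1,\tau)\bigr).\]
Keep one violation $(y,\tau)$ with the least $\tau$.
\item If there is no violation, return $\Col_{j-1}(\Phi,z)$.
\item Let $C$ be equal to column $y$ of $D$ up to time $\tau$, and afterwards constantly equal to the right-hand side above. If $y=z$, return $C$. Otherwise replace $(a,C_a)$ by $(y,C)$ if $y<z$, and replace $(b,C_b)$ by $(y,C)$ if $y>z$.
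\end{enumerate}
Up to the time of the first violation, all inner cells of $D$ follow $f$ and change at most $j-1$ times. So $D^\Phi_j$ and $D$ coincide up to that time, and everywhere if there is no violation. At the selected violation, cell $y$ has changed exactly $j-1$ times and $f$ asks for one more change. In $D_j^\Phi$ it makes this change and never changes again. Hence $C$ is column $y$ of $D^\Phi_j$, and by (B) the replacement preserves column $z$.

The frame shrinks at each iteration, so the procedure terminates. The recursion has depth $k$, and each level stores a bounded number of columns and integers. The total space is $O(k^2\log t)$.

\emph{Lower bound.} Consider the following problem: given $\sigma:\{1,\dots,n-1\}\to\{2,\dots,n+1\}$ with $\sigma(i)>i$, decide whether the sequence $1,\sigma(1),\sigma(\sigma(1)),\dots$ reaches $n$. It is $\LOG$-hard under the stated reductions. To see this, number the configurations of a clocked logarithmic-space machine by increasing clock value, and let $n$ and $n+1$ stand for acceptance and rejection.

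Let $M$ move only to the right, with one counter and a flag in its control state. On symbol $\mathtt T$ it sets the flag if the counter is zero and clears it otherwise. On $\mathtt C$ it increments the counter if the flag is set. On $\mathtt D$ it decrements the counter if possible. It ignores blanks $\sqcup$. By Lemma~\ref{lem:sweep}(iii), $F_M$ is freezing. Give $M$ the word
\[
\Bigl(\prod_{i=1}^{n-1}\mathtt T\,\mathtt C^{\sigma(i)-i}\,\sqcup^{n-\sigma(i)+i}\,\mathtt D\Bigr)\,\mathtt T .
\]
By induction, after $i-1$ factors the counter equals $v-i$, where $v$ is the first term of the sequence that is at least $i$. So the final flag tells whether $n$ is reached.

Write this word, of length $m$, on cells $-m,\dots,-1$, with the head on cell $-m$ and no grain. At time $2m$, cell $0$ holds a blank, no grain, and the head with the final flag. All factors have the same length, so this instance of $\PRED_{F_M}$ is computable in uniform $\mathrm{AC}^0$.
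\end{proof}

\subsection{Communication complexity}

Alice receives the states of the cells of $\ball{rn}$ with $z_1\le0$, and Bob those with $z_1>0$. As in \cite{GMRT,OT}, let $\CC_F(n)$ be the number of bits that they must exchange, in the worst case of the best deterministic protocol, to compute the state of cell $0$ at time $n$. It is always $O(n^d)$. Some CA of radius~$1$ reaches $\Omega(n^d)$ \cite[Proposition~7]{OT}.

The next lemma refines the protocol of \cite[Theorem~3]{OT}, in which the players report changes near the cut. Here each change is located relative to the previous one, by a doubling search.

\begin{lemma}\label{lem:protocol}
For any CA $F$ of dimension $d$, we have $\CC_F(n)=O\bigl(n^d\varepsilon\log(4/\varepsilon)\bigr)$, where $\varepsilon=(\nu_F(n)+1)/n$.
\end{lemma}

\begin{proof}
The \emph{interface} is the set of cells of $\ball{rn}$ with $-r<z_1\le r$. It has size $I=O(n^{d-1})$. The players first exchange its initial states. A \emph{site} is a pair $(t,z)$ with $1\le t\le n$ and $z$ an interface cell in $\ball{r(n-t)}$. Number the sites from $1$ to $K\le nI$ by non-decreasing time. A site $(t,z)$ is an \emph{event} if $z$ changes between times $t-1$ and $t$. There are at most $I\nu_F(n)$ events.

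Suppose that both players know all events up to site $j$, with the new states. Each simulates their own half, assuming that the other half has no event after $j$. Each thus predicts the number of their own next event, or $K+1$ if there is none. If the next true event has time $t$, both assumptions are correct for all earlier times, so both simulations are exact up to time $t$. If there is no further event, they are exact throughout. In both cases the smaller prediction, say $j+\Delta$, is correct.

To find it, the players announce, for $i=0,1,2,\dots$, whether their predictions are at most $j+2^i$. At the first positive answer, the predictions in that range are sent, followed by the new state. This costs $O(1+\log\Delta)$ bits. When no event remains, Alice announces the result.

There are at most $I(\nu_F(n)+1)=\varepsilon nI$ gaps $\Delta$, and their sum is $K+1$. Since $\log_2\Delta\le\log_2(2/\varepsilon)+\varepsilon\Delta/2$ and $\varepsilon\le2$, the total cost is $O\bigl(\varepsilon nI\log(4/\varepsilon)\bigr)$.
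\end{proof}

\begin{theorem}\label{thm:cc}
Let $d\ge1$, and let $h:\N\to\mathbb R$ be any function. The following are equivalent:
\begin{enumerate}
\item[(a)] some convergent CA $F$ of dimension $d$ satisfies $\CC_F(n)\ge h(n)$ for all large $n$;
\item[(b)] some gauge $g$ satisfies $h(n)\le n^d/g(n)$ for all large $n$.
\end{enumerate}
In particular, $\CC_F(n)=o(n^d)$ for every convergent $F$, while $\CC_F(n)\ge n^d/\log^*n$ is achievable.
\end{theorem}

\begin{proof}
Assume (a), and take the gauge $g_0$ of Proposition~\ref{prop:rare}. Since $\varepsilon\log(4/\varepsilon)=O(\sqrt\varepsilon)$, Lemma~\ref{lem:protocol} gives $\CC_F(n)=O\bigl(n^d/\sqrt{g_0(n)}\bigr)$. So (b) holds with $g=\lfloor g_0^{1/3}\rfloor$.

Assume (b). Take $G$ of radius $1$ and $\kappa>0$ such that $\CC_G(m)\ge\kappa m^d$ for all large $m$. Apply Theorem~\ref{thm:simul} to $G$ and to the gauge $g'(n)=\lfloor\min(n+1,g(n))^{1/(2d)}\rfloor$. For large $n$, let $m=\lfloor n/R\rfloor$, so that $m\ge n/(2g'(n))$ and $m\to\infty$.

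Given an input for $m$ steps of $G$, extended by a fixed state to a configuration $c$, each player can compute their own half of $\hat c$ alone. Moreover $\pi(F^n(\hat c)_0)=G^m(c)_0$. Hence, for all large $n$,
\[\CC_F(n)\ge\CC_G(m)\ge\frac{\kappa\,n^d}{2^d\sqrt{g(n)}}\ge\frac{n^d}{g(n)}.\qedhere\]
\end{proof}

\section{Limit Fixed Points}
\label{sec:limits}

\subsection{Convergent CA}

\begin{theorem}\label{thm:limits}
Let $d\ge1$, let $A$ be a finite set, and let $x\in A^{\Z^d}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $x$ is $\Delta^0_2$;
\item[(b)] $x=F^\omega(c)$ for some convergent CA $F$ whose state set contains $A$, and some computable $c$;
\item[(c)] the same holds with $c$ equal to a quiescent state everywhere except at the origin.
\end{enumerate}
\end{theorem}

Clearly (c) implies (b), and (b) implies (a). From now on, let $x$ be the limit of a uniformly computable sequence $(x^t)_{t\in\N}$ in $A^{\Z^d}$.

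As in \cite{OT}, a head computes further and further to the right and comes back to write its results. The construction there guarantees convergence by storing on the tape a bound on the number of passages. An arbitrary $\Delta^0_2$ configuration provides no such bound. Instead, we make the only datum that survives a turn an integer, in such a way that \emph{every} value of this integer leads the head to infinity.

\paragraph{Orders.}
For each $y\in\Z^{d-1}$ we form a list of \emph{orders}. For $t=0,1,2,\dots$, append all pairs $(j,x^t(j,y))$ such that either $j=t$, or $0\le j<t$ and $x^t(j,y)\ne x^{t-1}(j,y)$. Each $j\in\N$ occurs in a finite, positive number of orders, and the last of them carries $x(j,y)$.

Number all entries of all these lists by the positive integers, computably and bijectively. Write $(J(n),\alpha(n))$ for the order with number $n$, and $n^+$ for the number of the next order in the same list. Then
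\begin{equation}\label{eq:escape}
\text{for every $n\ge1$, the sequence $J(n),J(n^+),J(n^{++}),\dots$ tends to infinity.}
\end{equation}

\paragraph{The machine.}
The tape of the sweeping machine $M$ has an output track over $A$, which is never read, and a work track, which holds blanks, $1$s, $2$s or markers. All left-to-right turns lead to the same control state. After such a turn on a cell $p$, the machine proceeds as follows.
\begin{enumerate}
\item It moves right, erasing the work track, until it has crossed a whole run of $1$s. It counts the length $n$ of this run.
\item Still erasing, it computes $n^+$, $J(n)$, $J(n^+)$ and $\alpha(n^+)$, and keeps the last value in its control state. It then idles for $J(n^+)$ transitions. Let $p'=p+J(n^+)-J(n)$.
\item It writes $1^{n^+}$, ending on some cell $q$. It then writes $2^D$, where $D=q-p'$, and turns on the next cell, which it erases.
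\item It moves left, erasing and counting the $2$s, so that it knows $D$ on reaching $q$. It moves $D$ further cells, leaving the run of $1$s that ends at $q$ intact and erasing the rest of the work track. It is now on $p'$, where it writes $\alpha(n^+)$ on the output track and turns.
\end{enumerate}
The number $D$ is available in step 3 as the sum of two counters. One holds $J(n)$. The other counts the cells crossed from $p$ to $q$, except during the idle period. The idle period also ensures that the new run of $1$s lies strictly to the right of $p'$. So after step~4, the first run of $1$s to the right of $p'$ has length $n^+$, whatever the tape contained before.

The machine also has a start state, directed to the right, to which no turn leads. It is meant to be used on cell $0$, with a work track that is blank except for markers describing $y=(z_2,\dots,z_d)$. For each $i$, cell $|z_i|$ carries a marker showing $i$ and the sign of $z_i$. The machine reads and erases these $d-1$ markers, and computes the number $n_0$ of the first order of row $y$. It then continues from step 2, with $n_0$ in place of $n^+$ and with $p'=J(n_0)$.

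\begin{lemma}\label{lem:half}
The CA $F_M$ is convergent. Start it with the head in its start state on cell $0$, the markers of $y$, and no grain. Then the head never visits a negative cell. In the limit, every cell has a blank work track, the arrow $\rightarrow$ and no grain, and every cell $j\ge0$ has output $x(j,y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sweep}(ii), only legal orbits with infinitely many turns need to be examined. Take a left-to-right turn in such an orbit, on a cell $p$. From then on $M$ is simulated correctly, and all its sweeps are finite. So step 1 finds some $n\ge1$, and the later left-to-right turns occur on the cells
\[p-J(n)+J(n^+),\quad p-J(n)+J(n^{++}),\quad\dots\]
These positions tend to $+\infty$ by \eqref{eq:escape}. Between two consecutive such turns, the head never goes left of both. Hence each cell is visited finitely often.

From the start state, the same description shows that the head executes the orders of row $y$ in sequence, each on its own cell $J(n)\ge0$. This gives the outputs, and the head tends to $+\infty$, which gives the arrows. A cell on which a $1$ or a $2$ is written is visited again by the next left sweep, and the run of $1$s is erased by the right sweep after it. So all work symbols disappear. Negative cells never have grains. By induction on $j$ and rule~3 of Example~\ref{ex:sweep}, each cell $j\ge0$ eventually has none.
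\end{proof}

\paragraph{A whole row.}
Let $E$ be the 1D CA of radius $1$ with two layers and a shared output track. The first layer runs $F_M$. The second runs the mirror image of the same construction, applied to $(j,y)\mapsto x(-j,y)$. Each layer has its own error state, and the first has priority in simultaneous writes. The layers are independent and convergent, and the output of a cell changes only when a head turns on it. So $E$ is convergent.

Let $c^y$ be the configuration of $E$ in which both layers are initialized for row $y$, with a fixed letter on the output track. By Lemma~\ref{lem:half}, cell $j$ of $E^\omega(c^y)$ has output $x(j,y)$. This also holds for $j=0$, because the last write on that cell is the last order of one of the two machines for it. The two layers of $E^\omega(c^y)$ are in the same states for all $j$ and $y$.

The configuration $c^y$ equals a quiescent state $b_L$ on all cells $j<-\|y\|$, and a quiescent state $b_R$ on all cells $j>\|y\|$ (with $\|y\|=0$ if $d=1$). Moreover, $c^y_j$ depends only on the \emph{label} of $z=(j,y)$. This label consists of the vector $\sgn(z)\in\{-1,0,1\}^d$ and, for $2\le i\le d$, a bit telling whether $|z_1|=|z_i|$.

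\begin{proof}[Proof of Theorem~\ref{thm:limits}]
It remains to create all the $c^y$ from a single cell, without losing convergence. The CA $F$ has two components.

\emph{The first component distributes labels.} Its states are $\mathsf{fresh}$, $\mathsf{spent}$ and the labels. A label becomes $\mathsf{spent}$ in one step, and $\mathsf{spent}$ is permanent. Say that a labeled cell $z'$ is a \emph{parent} of $z=z'+\epsilon$, where $\epsilon\in\{-1,0,1\}^d\setminus\{0\}$, if $\epsilon$ agrees with every non-zero entry of the sign vector of that label. A fresh cell with a parent takes the label whose sign vector is $\epsilon$, and whose bit $i$ is set if and only if bit $i$ of the parent is set and $|\epsilon_1|=|\epsilon_i|$. A fixed order decides between several parents. Other fresh cells stay fresh. Each cell changes at most twice.

Start from the label of $0$ at the origin, with all other cells fresh. By induction, the only parent of $z\ne0$ is $z-\sgn(z)$, which has norm $\|z\|-1$. So each $z$ receives its true label, at time $\|z\|$.

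\emph{The second component runs $E$ on rows.} Its states are those of $E$, which we call \emph{live}, and two new states $b$ and $\bot'$. A cell looks at the five cells of its row centered on it, and uses the first rule that applies.
\begin{enumerate}
\item If it sees $\bot'$, or a $b$ located between two live cells, it becomes $\bot'$.
\item If it or one of its two neighbors is live, it applies $E$. It reads $b$ as $b_L$ to the left of the live cells, and as $b_R$ to their right.
\item If it sees only $b$ and is about to receive a label, it takes the state of $E$ associated with this label.
\item Otherwise it stays in state $b$.
\end{enumerate}

\emph{Convergence.} A row in which $\bot'$ appears converges to $\bot'$. Consider a row in which it never appears, and call \emph{gap} a finite run of $b$s between two live cells. A gap of length at most $3$ triggers rule~1. In a longer gap, the two end cells become live while the second cell stays in state $b$, so a shorter gap remains. Hence this row never has a gap.

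If the row never has a live cell, its second component is constant. Otherwise, from some time on, its live cells form a non-empty interval. Rule~3 no longer applies, since it would create a gap. The interval grows by one cell on each side at each step, and the row follows an orbit of $E$, with $b$ standing for $b_L$ or $b_R$. So the row converges, and $F$ is convergent.

\emph{The seed.} The state $(\mathsf{fresh},b)$ is quiescent. Let $c$ equal it everywhere except at the origin, which holds the label of $0$ and the state $c^0_0$. A row $y\ne0$ contains only $b$ until time $\|y\|$. At that time its cells $j$ with $|j|\le\|y\|$ receive their labels together, and take the states $c^y_j$ by rule~3. Cells that receive their labels later are then adjacent to the live interval, so they use rule~2. Thus every row $y$ follows the orbit of $c^y$.

In $F^\omega(c)$, cell $z$ is $\mathsf{spent}$, has output $x_z$, and is otherwise in a state that does not depend on $z$. Naming these $|A|$ states by their outputs gives $F^\omega(c)=x$.
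\end{proof}

\begin{remark}
The rule has to depend on $x$ when $|A|\ge2$. Fix a convergent $F$. For each program $i$, follow cell $(i,0,\dots,0)$ in the orbit of the configuration computed by $i$, for as long as the program supplies the required initial states. The observed state stabilizes whether the program is total or not. So some $\Delta^0_2$ configuration disagrees with the final observation for every $i$.
\end{remark}

\subsection{Bounded-change CA}

In dimension 1, bounded-change CA have computable limits from computable configurations \cite[Theorem~8]{OT}. The proof, credited there to G.~Richard, counts the changes on the boundary of a region. Combined with a diagonalization, the same count separates bounded-change from convergent CA in all dimensions.

\begin{proposition}\label{prop:miss}
For every $d\ge1$, there is an r.e.\ set $X\subseteq\Z^d$ whose indicator function is not of the form $z\mapsto\pi(F^\omega(c)_z)$ for any bounded-change $F$, computable $c$ and map $\pi:Q\to\{0,1\}$.
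\end{proposition}

\begin{proof}
List all triples $(F_i,c_i,\pi_i)_{i\ge1}$ consisting of a CA, a program for a configuration and a map to $\{0,1\}$, so that each occurs infinitely often. Let $r_i$ be the radius of $F_i$ and let $n_i=2^i$. Choose, computably, distinct cells $z_{i,m}$ in $\ball{n_i}\setminus\ball{n_i/2}$ for $0\le m<n_i^d$.

For each pair $(i,m)$, simulate $F_i$ on $c_i$ until the shell $\ball{n_i+r_i}\setminus\ball{n_i}$ has made at least $m$ changes in total. Then continue until a step at which no cell of $\ball{n_i}$ changes. If this happens and $\pi_i$ maps the current state of $z_{i,m}$ to $0$, put $z_{i,m}$ in $X$.

Now let $F$ be bounded-change and $c$ computable, and take a large index $i$ of $(F,c,\pi)$. The total number $m$ of changes in the shell is $O(n_i^{d-1})$, hence less than $n_i^d$. For this $m$, the shell is constant after the first phase of the simulation. The second phase then ends, by convergence, and from that moment $\ball{n_i}$ is constant too. So $z_{i,m}\in X$ if and only if $\pi(F^\omega(c)_{z_{i,m}})=0$.
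\end{proof}

\section{Recap of results}
\label{sec:recap}

The table compares the bounds of \cite{OT} with those proved here. Limits are taken from computable configurations.

\begin{center}\small
\renewcommand\arraystretch{1.35}
\begin{tabular}{p{4cm}|p{4.3cm}|p{6cm}}
Benchmark&In \cite{OT}&Here\\\hline
Membership, bounded-change&undecidable&$\Sigma^0_2$-complete (Theorem~\ref{thm:member})\\\hline
Membership, convergent&undecidable&$\Pi^1_1$-complete (Theorem~\ref{thm:member})\\\hline
$\PRED_F$ in 1D, freezing or bounded-change&in $\NL$&in $\LOG$, and complete for some $F$ (Theorem~\ref{thm:pred})\\\hline
$\CC_F$, convergent&can be $\Omega(\sqrt n)$ in 1D&at most $n^d/g(n)$ for some gauge $g$; can exceed it for any gauge (Theorem~\ref{thm:cc})\\\hline
Limits, convergent&can be uncomputable in 1D, and neither r.e.\ nor co-r.e.\ in 2D&exactly the $\Delta^0_2$ configurations, in any dimension and from one cell (Theorem~\ref{thm:limits})\\\hline
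Limits, bounded-change&computable in 1D&miss some r.e.\ set in any dimension (Proposition~\ref{prop:miss})
\end{tabular}
\end{center}

The first five lines are sharp. The last one is only a separation: we do not have an exact description of the limits of bounded-change CA in dimension $2$ and more.

\end{document}
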